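\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\Autgr}{\Aut_{\mathrm{gr}}}

\title{Derivations of Negative Degree on Isolated Threefold Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

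\begin{document}

\maketitle

\begin{abstract}
A conjecture of Wahl from 1983 says that every normal quasihomogeneous isolated singularity has a positive grading without derivations of negative degree. Wahl proved it for surfaces, and Granger and Schulze disproved it in every dimension at least four.

We settle the remaining dimension by showing that the conjecture is false for threefolds. We construct rational counterexamples of every embedding dimension at least five, Gorenstein ones of every embedding dimension at least six, and factorial ones of every embedding dimension at least seven. The first two bounds are optimal. Finally, we observe that no three-dimensional counterexample is a complete intersection, in contrast with the known examples of higher dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}

A singularity is quasihomogeneous if it can be defined by equations which are homogeneous for some choice of positive weights on the variables. Its coordinate ring $A$ is then graded, and so is the module of derivations of $A$, that is, of vector fields on $\Spec A$. There is always the Euler field in degree zero, and its multiples give many vector fields of positive degree. Vector fields of negative degree are much rarer. Such a field is locally nilpotent, so it integrates to an action of the additive group. The basic examples are the translations of an affine space, and one expects that there is little room for anything similar at an isolated singular point.

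For cones this expectation is a theorem. Let $A$ be the section ring of an ample line bundle on a complex projective manifold of dimension at least two. Extending work of Mori and Sumihiro \cite{MS}, Wahl showed that $A$ has a derivation of negative degree only if it is a polynomial ring \cite{WahlPn}. This is a well-known characterization of projective space. Derivations of negative degree also play a role in smoothing problems \cite{WahlNeg}. For Artinian complete intersections their absence is the content of Halperin's conjecture in rational homotopy theory, see \cite{Halperin}.

With general weights some care is needed, since one singularity can have many gradings. For instance, the derivation $x\partial_y+2y\partial_z$ of $\C[x,y,z]/(xz-y^2)$ has degree $-1$ for the weights $(1,2,3)$, but degree $0$ for the weights $(1,1,1)$. Wahl proposed in \cite{WahlConj} that a change of grading always removes the problem.

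\begin{conjecture}[Wahl]
Let $A$ be a normal positively graded $\C$-algebra with an isolated singularity. Then there is a normal positively graded $\C$-algebra $A'$, whose completion is isomorphic to that of $A$, and which has no nonzero derivation of negative degree.
\end{conjecture}

Besides the case of cones, Wahl proved this for surfaces and for hypersurfaces \cite{WahlNeg,WahlConj}. The work closest to ours is that of Granger and Schulze \cite{GS}. They proved the conjecture for complete intersections which have order at least three or embedding dimension at most five. They also found complete intersections of codimension two for which it fails, in every dimension at least four. To our knowledge, the case of threefolds has remained open. It cannot be decided by a smaller example of the same kind: as we will see, the conjecture is true for all three-dimensional complete intersections.

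Our examples are deformations of toric threefolds. A toric variety has many locally nilpotent derivations, given by its Demazure roots \cite{Demazure}, and each of them has negative degree for a suitable positive grading. But it also has a three-dimensional torus of symmetries, which leaves too much freedom to change the grading. We therefore start from a toric threefold which is singular along two curves, and smooth both curves while keeping one derivation. Each smoothing removes one dimension from the torus. What remains is an isolated singularity with only one grading.

The smallest example we obtain is the threefold in $\C^5$ given by
\[
\operatorname{rank}\begin{pmatrix} u & y^2+p^5+q^5 & p\\ y^2+p^5+q^5 & v & q\end{pmatrix}\leq 1,
\]
where $p,q,y,u,v$ have weights $2,2,5,10,10$. It carries the derivation
\[
pq\,\partial_y+2yp^2\,\partial_u+2yq^2\,\partial_v
\]
of degree $-1$.

Several ingredients of the construction are borrowed. Fixing a grading by adding high powers of variables of small weight is the device used in \cite{GS}. Our local models are families of Danielewski surfaces \cite{Danielewski}. Filtering a ring by the degree attached to a locally nilpotent derivation is a standard technique, see \cite{ML}. Comparing gradings through conjugacy of maximal tori is also standard, see \cite{WahlConj,HM}.

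\paragraph{Contribution and organization of the article.}
We begin with a criterion for a singularity to have only one positive grading (Proposition~\ref{unique-grading}). We then attach a graded algebra to every cone in a certain class, by gluing two smooth hypersurfaces. The main point is that the obstruction to gluing their bases vanishes as soon as the derivation we are interested in has negative degree (Lemma~\ref{gluing}).

This gives a degeneration to a toric variety, from which we deduce that the singularity is rational and isolated, and compute its embedding dimension (Propositions~\ref{rational}, \ref{isolated} and~\ref{edim}). We show that its grading is unique, so that every cone in the class gives counterexamples (Theorem~\ref{general}).

Finally, we choose cones which give counterexamples of every embedding dimension $N\geq 5$, Gorenstein ones for $N\geq 6$ and factorial ones for $N\geq 7$ (Theorem~\ref{main}). The bounds $5$ and $6$ cannot be lowered (Corollary~\ref{sharp}). We do not decide whether there is a factorial counterexample with $N=6$.

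\section{Gradings of a singularity}

In this section we fix the terminology, and reduce the comparison of all gradings of a singularity to a computation with graded automorphisms. All algebras and homomorphisms are over $\C$.

\subsection{Definitions}

A \emph{positively graded algebra} is a finitely generated graded algebra $A=\bigoplus_{d\geq 0}A_d$ with $A_0=\C$ and $A\neq\C$. We write $\m=A_{>0}$ and call the corresponding point of $\Spec A$ the \emph{vertex}. The completion at $\m$ is denoted by $\widehat A$, and the \emph{embedding dimension} is $\dim\m/\m^2$. A derivation $D$ of $A$ has degree $j$ if $D(A_d)\subseteq A_{d+j}$ for all $d$.

\begin{definition}
A \emph{counterexample} is a normal positively graded algebra $A$ such that:
\begin{enumerate}[(i)]
\item The singular locus of $\Spec A$ is exactly the vertex.
\item Every positively graded algebra $A'$ with $\widehat{A'}\cong\widehat A$ has a nonzero derivation of negative degree.
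\end{enumerate}
\end{definition}

We call a grading \emph{primitive} if the degrees $d$ with $A_d\neq 0$ have greatest common divisor $1$. Any grading becomes primitive after dividing all degrees by a constant. This changes neither the graded automorphisms nor the sign of the degree of a derivation.

\subsection{A criterion for uniqueness}

\begin{lemma}\label{truncation}
Let $A$ and $A'$ be positively graded algebras, both presented by homogeneous generators and relations of degree less than $n$. Then every graded isomorphism $A/A_{\geq n}\to A'/A'_{\geq n}$ lifts to a unique graded isomorphism $A\to A'$.
\end{lemma}

\begin{proof}
A graded homomorphism out of $A$ is a choice of homogeneous images for the generators, subject to the relations. This only involves degrees less than $n$ in the target. So the given map and its inverse lift uniquely to graded homomorphisms. By uniqueness, the two lifts are inverse to each other.
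\end{proof}

In particular the group $\Autgr(A)$ of graded automorphisms is a linear algebraic group, since it equals $\Autgr(A/A_{\geq n})$ for large $n$.

\begin{proposition}\label{unique-grading}
Let $A$ and $A'$ be positively graded algebras with primitive gradings and $\widehat A\cong\widehat{A'}$. Assume that $\Autgr(A)$ contains no torus of dimension two. Then $A$ and $A'$ are isomorphic as graded algebras.
\end{proposition}

\begin{proof}
Choose $n\geq 2$ as in Lemma~\ref{truncation}. The isomorphism of completions identifies $A/\m^n$ with $A'/\m'^n$. Let $G$ be the automorphism group of this finite-dimensional algebra. The two gradings give homomorphisms
\[
\lambda,\lambda':\C^\times\to G,
\]
which are injective because the gradings are primitive.

Let $S\subseteq G$ be a torus containing the image of $\lambda$. It commutes with $\lambda$, so it preserves the grading of $A/\m^n$. Since $\m^n\subseteq A_{\geq n}$, we get a homomorphism of algebraic groups
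\[
S\to\Autgr(A/A_{\geq n})=\Autgr(A).
\]
It is injective because $A$ is generated in degrees less than $n$. Hence $\dim S=1$, and the image of $\lambda$ is a maximal torus of $G$.

Maximal tori of a linear algebraic group are conjugate. So $\lambda'$ is conjugate to $\lambda$ or to $\lambda^{-1}$. The second case is impossible, since both gradings are positive. Thus there is a graded isomorphism $A/\m^n\cong A'/\m'^n$. It induces a graded isomorphism $A/A_{\geq n}\cong A'/A'_{\geq n}$, and Lemma~\ref{truncation} applies.
\end{proof}

\section{The algebra attached to a cone}

In this section we construct our algebras and describe them by explicit bases. The input is a cone in $\R^3$ and a large integer $m$.

\subsection{Admissible cones}

\begin{definition}\label{admissible}
A strongly convex rational polyhedral cone $\sigma\subseteq\R^3$ of dimension three is \emph{admissible} if the primitive generators of its rays are, in cyclic order,
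\[
v_0=(0,0,1),\quad v_1=(r,0,1),\quad v_2,\ \dots,\ v_{\ell-1},\quad v_\ell=(0,s,1),
\]
where $\ell,r,s\geq 2$ and:
\begin{enumerate}[(i)]
\item For $1<i<\ell$ we have $v_i=(a,b,c)$ with $a,b\geq 1$ and $0\leq c\leq a+b$.
\item For $1\leq i<\ell$ the pair $v_i,v_{i+1}$ extends to a basis of $\Z^3$.
\end{enumerate}
We call $v_2,\dots,v_{\ell-1}$ the \emph{middle vectors}. There are none if $\ell=2$.
\end{definition}

Given an admissible cone, we consider the monoid
\[
M=\{\mu\in\Z^3\mid \langle v_i,\mu\rangle\geq 0\text{ for all } i\}.
\]
A nonzero element of $M$ is \emph{irreducible} if it is not a sum of two nonzero elements. The set $H$ of irreducible elements is finite and generates $M$. For an integer $m>0$ we put
\[
\Delta=\{(\alpha,\beta,-j)\in\Z^3\mid \alpha,\beta\geq 0,\ j\geq 1,\ s\alpha+r\beta=mj\}.
\]

\begin{definition}\label{large}
The integer $m$ is \emph{large for $\sigma$} if:
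\begin{enumerate}[(a)]
\item We have $m>r+s$.
\item We have $\langle v,\delta\rangle>0$ for every middle vector $v$ and every $\delta\in\Delta$.
\item We have $\mu+\delta\notin H$ for every $\mu\in M$ and every $\delta\in\Delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{large-exists}
All but finitely many $m>0$ are large for $\sigma$.
\end{lemma}

\begin{proof}
Let $v=(a,b,c)$ with $a,b\geq 1$. For $\delta=(\alpha,\beta,-j)$ in $\Delta$ we have
\[
\langle v,\delta\rangle\geq \alpha+\beta-cj\geq j\left(\frac{m}{\max(r,s)}-c\right).
\]
So the minimum of $v$ on $\Delta$ tends to infinity with $m$. Applied to the middle vectors, this gives (b). Applied to $v_0+\dots+v_\ell$, which is nonnegative on $M$ and bounded on $H$, it gives (c).
\end{proof}

From now until the end of Section~\ref{sec-torus}, we fix an admissible cone $\sigma$ and an integer $m$ which is large for it.

\subsection{Gluing two hypersurfaces}

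Let $K=\C[p,q]$ and $B=\C[p^{\pm1},q^{\pm1}][y]$, with the grading
\[
\deg p=s,\qquad \deg q=r,\qquad \deg y=m.
\]
We write $K_p=K[1/p]$ and $K_q=K[1/q]$. The degree of an element of $B$ as a polynomial in $y$ is called its \emph{$y$-degree}, and leading coefficients always refer to it. For $\mu=(\alpha,\beta,n)$ we write $x^\mu=p^\alpha q^\beta y^n$.

The polynomials
\[
P=y^r+q^m,\qquad Q=y^s+p^m
\]
are homogeneous. We consider the graded subalgebras
\[
B_1=K_q[y,P/p],\qquad B_2=K_p[y,Q/q]
\]
of $B$. Since $pw-P$ and $qw-Q$ are irreducible, we have
\begin{equation}\label{charts}
B_1\cong K_q[y,w]/(pw-y^r-q^m),\qquad B_2\cong K_p[y,w]/(qw-y^s-p^m).
\end{equation}

\begin{lemma}\label{chart-bases}
The algebras $B_1$ and $B_2$ are smooth. Moreover:
\begin{enumerate}[(i)]
\item The $K_q$-module $B_1$ has a homogeneous basis $(a_n)_{n\geq0}$, where $a_n$ has $y$-degree $n$ and leading coefficient $p^{-\lfloor n/r\rfloor}$, and $p^{\lfloor n/r\rfloor}a_n\in K[y]$.
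\item The $K_p$-module $B_2$ has a homogeneous basis $(b_n)_{n\geq0}$, where $b_n$ has $y$-degree $n$ and leading coefficient $q^{-\lfloor n/s\rfloor}$, and $q^{\lfloor n/s\rfloor}b_n\in K[y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we only treat $B_1$. The derivative of its equation with respect to $q$ is a unit, so it is smooth. Up to sign the equation is monic of degree $r$ in $y$, so $B_1$ is free over $K_q[w]$ with basis $1,y,\dots,y^{r-1}$. We take $a_n=y^j(P/p)^i$, where $n=ri+j$ and $0\leq j<r$.
\end{proof}

We want one basis which works for both algebras. Put
\[
c_n=p^{-\lfloor n/r\rfloor}q^{-\lfloor n/s\rfloor},\qquad d_n=\deg(c_ny^n).
\]
Since $r,s\geq 2$ and $m>r+s$, we have
\begin{equation}\label{degrees}
d_0=0,\qquad d_1=m,\qquad d_{n+1}-d_n\geq m-r-s>0.
\end{equation}

\begin{lemma}\label{gluing}
For every $n\geq 0$ there is a homogeneous $e_n\in B_1\cap B_2$ of $y$-degree $n$ with leading coefficient $c_n$.
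\end{lemma}

\begin{proof}
We take $e_0=1$ and use induction on $n$. The elements
\[
a=q^{-\lfloor n/s\rfloor}a_n\in B_1,\qquad b=p^{-\lfloor n/r\rfloor}b_n\in B_2
\]
are homogeneous and have the same leading term $c_ny^n$. The $c_j$ are units of $\C[p^{\pm1},q^{\pm1}]$, so we can write
\[
a-b=\sum_{j<n}g_je_j,
\]
where $g_j\in\C[p^{\pm1},q^{\pm1}]$ is homogeneous of degree $d_n-d_j$.

This degree is positive by \eqref{degrees}. So no monomial of $g_j$ has negative exponents in both $p$ and $q$, and we can write $g_j=g_j'-g_j''$ with $g_j'\in K_q$ and $g_j''\in K_p$ homogeneous of that same degree. We define
\[
e_n=a-\sum_{j<n}g_j'e_j=b-\sum_{j<n}g_j''e_j.
\]
The first expression lies in $B_1$ and the second lies in $B_2$.
\end{proof}

We fix any such elements $e_n$ and put $F_n=e_n/c_n$. For $\mu=(\alpha,\beta,n)\in\Z^3$ with $n\geq 0$ we define
\[
E_\mu=p^\alpha q^\beta F_n.
\]
As $F_n$ is monic of $y$-degree $n$, the $E_\mu$ form a $\C$-basis of $B$.

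\begin{lemma}\label{intersection}
The following hold:
\begin{enumerate}[(i)]
\item The $e_n$ form a $K$-basis of $B_1\cap B_2$. Equivalently, the $E_\mu$ with $\langle v_i,\mu\rangle\geq0$ for $i=0,1,\ell$ form a $\C$-basis of $B_1\cap B_2$.
\item The difference $E_\mu-x^\mu$ is a linear combination of monomials $x^{\mu+\delta}$ with $\delta\in\Delta$.
\item The difference $E_\mu E_{\mu'}-E_{\mu+\mu'}$ is a linear combination of elements $E_{\mu+\mu'+\delta}$ with $\delta\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By comparing $y$-degrees, $e_n$ is a $K_q$-linear combination of $a_0,\dots,a_n$, in which the coefficient of $a_n$ is the unit $q^{-\lfloor n/s\rfloor}$. So the $e_n$ form a $K_q$-basis of $B_1$. In the same way they form a $K_p$-basis of $B_2$. They are linearly independent over $\C[p^{\pm1},q^{\pm1}]$ and $K_p\cap K_q=K$, which gives the first claim. For the second, note that $\alpha\geq-\lfloor n/r\rfloor$ is equivalent to $r\alpha+n\geq0$, and likewise for $\beta$.

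(ii) The same expression of $e_n$ and Lemma~\ref{chart-bases} show that $F_n$ involves no negative power of $p$. By symmetry it involves no negative power of $q$. So $F_n\in K[y]$ is monic and homogeneous of degree $mn$, which is the claim.

(iii) The $F_n$ form a homogeneous $K$-basis of $K[y]$. Therefore
\[
F_nF_{n'}=F_{n+n'}+\sum_{j\geq1}h_jF_{n+n'-j}
\]
with $h_j\in K$ homogeneous of degree $mj$.
\end{proof}

\subsection{Adding the middle vectors}

A vector $v\in\Z^3$ defines a monomial valuation $\nu_v$ on $B$. Its value on $f\neq0$ is the minimum of $\langle v,\mu\rangle$ over the monomials $x^\mu$ occurring in $f$.

\begin{definition}\label{def-A}
We define the algebra
\[
A=A(\sigma,m)=\{f\in B_1\cap B_2\mid \nu_v(f)\geq0\text{ for all middle vectors }v\}
\]
and write $X=\Spec A$.
\end{definition}

Middle vectors have nonnegative coordinates, so $A$ contains $K[y]$.

\begin{lemma}\label{basis}
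The $E_\mu$ with $\mu\in M$ form a $\C$-basis of $A$. In particular $A$ is graded, and
\[
A_d=K_d\quad\text{for } d<m,\qquad A_m=K_m\oplus\C y.
\]
\end{lemma}

\begin{proof}
Let $v$ be a middle vector. By Lemma~\ref{intersection}(ii) and Definition~\ref{large}(b), all monomials of $E_\mu$ other than $x^\mu$ have valuation greater than $\langle v,\mu\rangle$. So for any nonzero finite linear combination we have
\[
\nu_v\Big(\sum\gamma_\mu E_\mu\Big)=\min\{\langle v,\mu\rangle\mid\gamma_\mu\neq0\}.
\]
Together with Lemma~\ref{intersection}(i), this gives the basis. The description of the low degrees follows from \eqref{degrees} and the inclusions $K[y]\subseteq A\subseteq\bigoplus_n Ke_n$.
\end{proof}

\begin{lemma}\label{localizations}
We have $A[1/q]=B_1$, $A[1/p]=B_2$ and $A[1/pq]=B$.
\end{lemma}

\begin{proof}
Clearly $A[1/q]\subseteq B_1$. Let $f\in B_1$. Since $B_2[1/q]=B$ and $\nu_v(q)\geq1$ for all middle vectors $v$, we have $q^kf\in A$ for large $k$. This proves the first equality. The second is symmetric and the third follows from either.
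\end{proof}

\section{Geometry of the threefold}

In this section we compare $X$ with the toric threefold $X_0=\Spec\C[M]$. We use the following facts, for which we refer to \cite{CLS}. The variety $X_0$ is normal and Cohen--Macaulay, and has rational singularities. Its canonical module is spanned by the monomials $x^\mu$ with $\langle v_i,\mu\rangle>0$ for all $i$. Its torus orbits correspond to the faces of $\sigma$, and it is smooth along an orbit exactly when the primitive generators of the face extend to a basis of $\Z^3$.

\subsection{The toric degeneration}

Let $A^{(n)}\subseteq A$ be the subspace of elements of $y$-degree at most $n$. We form the Rees algebra
\[
\cA=\bigoplus_{n\geq0}A^{(n)}t^n\subseteq A[t]
\]
and grade it by the grading of $A$ together with $\deg t=1$.

\begin{lemma}\label{rees}
The algebra $\cA$ is positively graded and flat over $\C[t]$. We have
\[
\cA/t\cA\cong\C[M],\qquad \cA[1/t]=A[t^{\pm1}].
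\]
The algebra $A$ is a positively graded domain of dimension three, generated by the $E_\mu$ with $\mu\in H$.
\end{lemma}

\begin{proof}
For $\mu=(\alpha,\beta,n)$ in $M$ put $\widetilde E_\mu=E_\mu t^n$. By Lemma~\ref{basis} these elements form a $\C[t]$-basis of $\cA$. Elements of $\Delta$ have negative last coordinate, so Lemma~\ref{intersection}(iii) gives
\[
\widetilde E_\mu\widetilde E_{\mu'}\equiv\widetilde E_{\mu+\mu'}\pmod{t\cA}.
\]
This identifies $\cA/t\cA$ with $\C[M]$. By induction on $n$, it also shows that $\cA$ is generated by $t$ and the $\widetilde E_\mu$ with $\mu\in H$. Setting $t=1$ gives the generators of $A$. The formula for $\cA[1/t]$ is immediate. The gradings are positive by Lemma~\ref{basis}, and $\dim A=3$ because $A[1/pq]=B$.
\end{proof}

\begin{proposition}\label{rational}
The threefold $X$ is normal and Cohen--Macaulay, and has rational singularities. If every $v_i$ has last coordinate $1$, then $X$ is Gorenstein.
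\end{proposition}

\begin{proof}
The threefold $X_0$ has these properties. For the last one, note that under the hypothesis its canonical module is generated by $y$.

Now $X_0$ is a Cartier divisor in $\Spec\cA$. Each of the properties passes from a Cartier divisor to a neighbourhood of it. For rational singularities this is a theorem of Elkik \cite{Elkik}. The locus where a given one of them holds is therefore open, contains the vertex, and is stable under the action of $\C^\times$ given by the grading. So it is all of $\Spec\cA$. Restricting to $t\neq0$, we see that $X\times\C^\times$ has these properties, and so does $X$.
\end{proof}

\subsection{The singularity is isolated}

\begin{proposition}\label{isolated}
The threefold $X$ is smooth outside the vertex.
\end{proposition}

\begin{proof}
By Lemmas~\ref{chart-bases} and~\ref{localizations}, both $p$ and $q$ vanish on $\Sing X$.

Let $Z\subseteq\Spec\cA$ be the set of points where $p=q=0$ and where the morphism to $\Spec\C[t]$ is not smooth. It is closed and stable under $\C^\times$, so each of its irreducible components contains the vertex. As the morphism is flat, it is smooth at a point exactly when its fibre is. So we have
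\[
Z\cap\{t\neq0\}=\Sing X\times\C^\times,\qquad Z\cap\{t=0\}=\Sing X_0\cap\{p=q=0\}.
\]

By Definition~\ref{admissible}(ii), the only proper faces of $\sigma$ which can give singular orbits of $X_0$ are those spanned by $v_0,v_1$ and by $v_0,v_\ell$. The vector $(0,1,0)$ is orthogonal to the first face, so $q$ does not vanish on its orbit. In the same way $p$ does not vanish on the second orbit. Hence $Z\cap\{t=0\}$ contains no point other than the vertex.

By the principal ideal theorem, $\dim Z\leq1$. So $\Sing X$ is finite. Being stable under $\C^\times$, it contains no point other than the vertex.
\end{proof}

\subsection{Embedding dimension and factoriality}

\begin{proposition}\label{edim}
The embedding dimension of $A$ is the cardinality of $H$. In particular the vertex is a singular point.
\end{proposition}

\begin{proof}
By Lemma~\ref{rees}, the $E_\mu$ with $\mu\in H$ span $\m/\m^2$. The ideal $\m^2$ is spanned by the products $E_\mu E_{\mu'}$ with $\mu,\mu'\in M$ nonzero. By Lemma~\ref{intersection}(iii) and Definition~\ref{large}(c), such a product only involves basis elements $E_\lambda$ with $\lambda\notin H$. So the $E_\mu$ with $\mu\in H$ are linearly independent modulo $\m^2$.

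Since $r\geq2$, the pair $v_0,v_1$ does not extend to a basis of $\Z^3$. So $X_0$ is singular, and $H$ has more than three elements.
\end{proof}

\begin{proposition}\label{factorial}
Assume that there are no middle vectors and that $m$ is prime to $rs$. Then $A$ is factorial.
\end{proposition}

\begin{proof}
In this case $A=B_1\cap B_2$ is free over $K$. So $q$ is a nonzerodivisor on $A/pA$, and we get an injection
\[
A/pA\hookrightarrow B_1/pB_1=\C[q^{\pm1},y,w]/(y^r+q^m).
\]
The target is a domain because $r$ and $m$ are coprime. So $p$ is a prime element of $A$, and by symmetry so is $q$. By Nagata's criterion, a Noetherian domain is factorial if it becomes factorial after inverting some prime elements. This applies because $A[1/pq]=B$.
\end{proof}

\section{Wahl's conjecture for threefolds}

In this section we show that $A$ is a counterexample. We then choose the cones and show that the resulting bounds are sharp.

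\subsection{Every grading has derivations of negative degree}\label{sec-torus}

\begin{lemma}\label{derivation}
The derivation $D=pq\,\partial_y$ of $B$ restricts to a nonzero derivation of $A$, of degree $r+s-m<0$.
\end{lemma}

\begin{proof}
We have $D(y)=pq$, $D(P/p)=rqy^{r-1}$ and $D(Q/q)=spy^{s-1}$. So $D$ preserves $B_1$ and $B_2$. For a middle vector $v=(a,b,c)$ and $f\in B$, Definition~\ref{admissible}(i) gives
\[
\nu_v(Df)\geq\nu_v(f)+a+b-c\geq\nu_v(f).
\]
So $D$ preserves $A$. It is nonzero on $A$ because $y\in A$.
\end{proof}

\begin{lemma}\label{torus}
Every torus $S\subseteq\Autgr(A)$ has dimension at most one.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis} and since $r,s<m$, the subalgebra generated by the elements of degree less than $m$ is $K$. So $S$ preserves $K$. It acts on $\Spec K=\C^2$, fixing the origin, and the projection $\pi:X\to\C^2$ is equivariant.

By Lemma~\ref{localizations} and \eqref{charts}, the fibre of $\pi$ over a point other than the origin consists of:
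\begin{itemize}
\item One affine line, if $pq\neq0$.
\item Exactly $r$ disjoint affine lines, if $p=0$.
\item Exactly $s$ disjoint affine lines, if $q=0$.
\end{itemize}
Since $r,s\geq2$, the group $S$ preserves the union of the two axes. Being connected, it preserves each of them. Using also $A_m=K_m\oplus\C y$, we see that every $\tau\in S$ satisfies
\[
\tau(p)=ap,\qquad\tau(q)=bq,\qquad\tau(y)=cy+g(p,q)
\]
for some $a,b,c\in\C^\times$ and $g\in K_m$. The map $\chi:\tau\mapsto(a,b,c)$ is a homomorphism of algebraic groups from $S$ to $(\C^\times)^3$.

The automorphism $\tau$ extends to $A[1/q]=B_1$, where it preserves the ideal $pB_1$ and the subalgebra $K_q[y]$. By \eqref{charts}, their intersection is the ideal $(p,P)$ of $K_q[y]$. So modulo $p$, the polynomial $\tau(P)$ is a multiple of $P$. Comparing leading coefficients, we get
\[
\big(cy+g(0,q)\big)^r+b^mq^m=c^r(y^r+q^m).
\]
As $r\geq2$, the coefficient of $y^{r-1}$ shows that $g(0,q)=0$. Hence $b^m=c^r$. The same argument with $B_2$ gives $a^m=c^s$. So the image of $\chi$ has dimension at most one.

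Finally, let $\tau$ be a nontrivial element of the kernel of $\chi$. Since $A[1/pq]=B$, an automorphism of $A$ is determined by its values on $p,q,y$, so $g\neq0$. Then $\tau^k(y)=y+kg$, and $\tau$ has infinite order. A closed subgroup of a torus without nontrivial torsion is trivial, so $\chi$ is injective.
\end{proof}

\begin{theorem}\label{general}
Let $\sigma$ be an admissible cone and let $m$ be large for $\sigma$. Then $A(\sigma,m)$ is a three-dimensional counterexample to Wahl's conjecture. Its singularity is rational, and its embedding dimension is the cardinality of $H$.
\end{theorem}

\begin{proof}
The statements about the singularity are Propositions~\ref{rational}, \ref{isolated} and~\ref{edim}. Let $A'$ be a positively graded algebra with the same completion as $A$. After making both gradings primitive, Lemma~\ref{torus} and Proposition~\ref{unique-grading} give a graded isomorphism $A\cong A'$. It carries the derivation of Lemma~\ref{derivation} to a nonzero derivation of $A'$ of negative degree.
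\end{proof}

\begin{remark}\label{many}
The derivations $p^\alpha q^\beta D$ with $\alpha,\beta\geq0$ and $s\alpha+r\beta<m-r-s$ are linearly independent and have negative degree. For a fixed cone, their number tends to infinity with $m$. So the number of independent derivations of negative degree cannot be bounded in terms of the embedding dimension either, whichever grading is chosen.
\end{remark}

\subsection{Counterexamples in every embedding dimension}

\begin{theorem}\label{main}
Let $N\geq5$. There are infinitely many three-dimensional counterexamples to Wahl's conjecture, with pairwise non-isomorphic completions, which have a rational singularity of embedding dimension $N$. Moreover:
\begin{enumerate}[(i)]
\item If $N\geq6$, they can be chosen Gorenstein.
\item If $N\geq7$, they can be chosen Gorenstein and factorial.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the cones with the following ray generators:
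\[
\begin{array}{ll}
N=5: & (0,0,1),\ (2,0,1),\ (1,1,0),\ (0,2,1),\\[2pt]
N=6: & (0,0,1),\ (2,0,1),\ (2,1,1),\ (1,2,1),\ (0,2,1),\\[2pt]
N\geq7: & (0,0,1),\ (r,0,1),\ (0,r+1,1),\quad\text{where } r=N-5.
\end{array}
\]
By Lemmas~\ref{cone-five}, \ref{cone-six} and~\ref{cone-seven}, they are admissible and $H$ has $N$ elements. By Lemma~\ref{large-exists}, infinitely many $m$ are large for the cone and prime to $rs$. Theorem~\ref{general} applies to each of them, and Remark~\ref{many} shows that infinitely many different completions occur. Claims (i) and (ii) follow from Propositions~\ref{rational} and~\ref{factorial}.
\end{proof}

\begin{example}
We work out the case $N=5$. Here $r=s=2$, and every $m\geq5$ is large by Lemma~\ref{cone-five}. Put $F=y^2+p^m+q^m$. Then
\[
\frac{F}{pq}=\frac1q\Big(\frac Pp+p^{m-1}\Big)=\frac1p\Big(\frac Qq+q^{m-1}\Big)
\]
lies in $B_1\cap B_2$, so we may take $F_1=y$ and $F_2=F$. By Lemmas~\ref{rees} and~\ref{cone-five}, the algebra $A$ is generated by
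\[
p,\quad q,\quad y,\quad u=pF/q,\quad v=qF/p,
\]
of degrees $2,2,m,2m,2m$. They satisfy
\[
uv=F^2,\qquad uq=pF,\qquad vp=qF.
\]
Each relation lowers the total degree in $u,v$. So modulo these relations, every polynomial is a linear combination of monomials $p^aq^by^c$, $u^ip^ay^c$ and $v^iq^by^c$ with $i\geq1$. Their images in $B$ have pairwise distinct monomials as leading terms, so they are linearly independent. Thus the three relations present $A$. For $m=5$ this is the example in the introduction.
\end{example}

\subsection{The bounds are sharp}

We use the theorem of Granger and Schulze \cite{GS} that Wahl's conjecture holds for complete intersections of embedding dimension at most five.

\begin{corollary}\label{sharp}
There is a three-dimensional counterexample of embedding dimension $N$ if and only if $N\geq5$. There is a Gorenstein one if and only if $N\geq6$.
\end{corollary}

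\begin{proof}
Existence is Theorem~\ref{main}. A normal threefold singularity with $N\leq4$ is a hypersurface. A Gorenstein one with $N=5$ is a complete intersection, by Serre's theorem on Gorenstein ideals of codimension two. In both cases the theorem of Granger and Schulze applies.
\end{proof}

Known results also exclude complete intersections of larger embedding dimension.

\begin{proposition}
No three-dimensional counterexample is a complete intersection.
\end{proposition}

\begin{proof}
Suppose that $A$ is one, of embedding dimension $3+c$. A derivation of negative degree is locally nilpotent, so the additive group acts nontrivially on $\Spec A$. It fixes the singular point, and its other nontrivial orbits are closed affine lines. By \cite{FZ}, an isolated Cohen--Macaulay singularity is rational if a dense open subset of the variety is covered by closed rational curves avoiding the singular point. So $A$ has a rational singularity.

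Let $\mathfrak q$ be a minimal reduction of the maximal ideal of $A_\m$. It is generated by three parameters which are linearly independent modulo $\m^2$. By the Brian\c{c}on--Skoda theorem for rational singularities \cite{LT}, the integral closure of $\mathfrak q^3$ is contained in $\mathfrak q$. In particular $\m^3\subseteq\mathfrak q$.

On the other hand, we have
\[
A_\m/\mathfrak q\cong\C[[z_1,\dots,z_c]]/(f_1,\dots,f_c)
\]
with $f_i=\sum_jh_{ij}z_j$ and all $h_{ij}$ in the maximal ideal. The socle of this Artinian complete intersection is generated by $\det(h_{ij})$, see \cite[Section 2.3]{BH}. So $\m^c\not\subseteq\mathfrak q$, which forces $c\leq2$. This contradicts the theorem of Granger and Schulze.
\end{proof}

\appendix
\section{Appendix}

\subsection{Irreducible elements}

We check the cones used in Theorem~\ref{main}. Recall that two vectors extend to a basis of $\Z^3$ exactly when their $2\times2$ minors have greatest common divisor $1$.

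\begin{lemma}\label{cone-five}
The cone generated by $(0,0,1)$, $(2,0,1)$, $(1,1,0)$, $(0,2,1)$ is admissible. The monomials $x^\mu$ with $\mu\in H$ are
\[
p,\quad q,\quad y,\quad py^2/q,\quad qy^2/p.
\]
Every $m\geq5$ is large for this cone.
\end{lemma}

\begin{proof}
The generators lie in the nonnegative orthant and satisfy $v_1+v_3=2v_0+2v_2$. So they span the cone over a quadrilateral, in this cyclic order. The conditions of Definition~\ref{admissible} hold by inspection.

The monoid $M$ consists of the $(\alpha,\beta,n)$ for which $n$, $2\alpha+n$, $2\beta+n$ and $\alpha+\beta$ are nonnegative. If $\alpha,\beta\geq0$, then $x^\mu$ is a monomial in $p,q,y$. If $\beta<0$, then
\[
x^\mu=(py^2/q)^{-\beta}\,p^{\alpha+\beta}\,y^{n+2\beta},
\]
and the case $\alpha<0$ is symmetric. So the five elements generate $M$. An element with $n\leq1$ has $\alpha,\beta\geq0$, which shows that the first three are irreducible. The last two are primitive vectors on extremal rays, so they are irreducible too.

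Let $m\geq5$. The linear form $\alpha+\beta$ given by the middle vector is nonnegative on $M$ and at most $1$ on $H$. On $\Delta$ it takes the values $mj/2>1$. This gives (b) and (c) in Definition~\ref{large}, and (a) is clear.
\end{proof}

The other cones are cones over $\Pi\times\{1\}$ for a lattice polygon $\Pi$. For these, Definition~\ref{admissible}(ii) says that the edges of $\Pi$ not containing the origin have no interior lattice points. The following description is well known, compare \cite{Altmann}.

\begin{lemma}\label{polygon}
Let $\sigma$ be an admissible cone over $\Pi\times\{1\}$. Let $W\subseteq\Z^2$ be the set of vectors which are irreducible in the monoid of lattice points of the inner normal cone at some vertex of $\Pi$. Then $H$ has exactly one more element than $W$.
\end{lemma}

\begin{proof}
Put $h(w)=-\min_{z\in\Pi}\langle w,z\rangle$, so that $M=\{(w,n)\mid n\geq h(w)\}$. For each vertex of $\Pi$, the elements $(w,h(w))$ with $w$ in its normal cone form a face of $M$, which is isomorphic to the monoid of lattice points of that cone. An element of a face is irreducible in the face exactly when it is irreducible in $M$. So $(w,h(w))\in H$ if and only if $w\in W$.

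Every other element of $M$ lies in $(0,0,1)+M$, so only $(0,0,1)$ can be irreducible among them. It is irreducible because $r,s\geq2$, so that an element $(\alpha,\beta,n)\in M$ with $n\leq1$ has $\alpha,\beta\geq0$.
\end{proof}

\begin{lemma}\label{cone-six}
The cone over the pentagon with vertices $(0,0)$, $(2,0)$, $(2,1)$, $(1,2)$, $(0,2)$ is admissible, and $H$ has six elements.
\end{lemma}

\begin{proof}
Admissibility holds by inspection. The inner normals of the edges are
\[
(0,1),\quad(-1,0),\quad(-1,-1),\quad(0,-1),\quad(1,0).
\]
Any two cyclically consecutive ones form a basis of $\Z^2$. So $W$ consists of these five vectors, and Lemma~\ref{polygon} applies.
\end{proof}

\begin{lemma}\label{cone-seven}
For $r\geq2$, the cone over the triangle with vertices $(0,0)$, $(r,0)$, $(0,r+1)$ is admissible, and $H$ has $r+5$ elements.
\end{lemma}

\begin{proof}
There are no middle vectors, and $r$ and $r+1$ are coprime, so the cone is admissible. The inner normals of the edges are $(1,0)$, $(0,1)$ and $(-r-1,-r)$. We go through the three normal cones:
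\begin{itemize}
\item The vectors $(1,0)$ and $(0,1)$ form a basis, so they are the only irreducible elements of the cone they span.
\item The cone spanned by $(0,1)$ and $(-r-1,-r)$ contains the vectors $(-j,1-j)$ for $0\leq j\leq r+1$. Consecutive ones form a basis, so they generate its lattice points. They are irreducible because the linear form $\beta-\alpha$ takes the value $1$ on each of them.
\item The cone spanned by $(-r-1,-r)$ and $(1,0)$ contains $(-1,-1)$, which forms a basis with each of the two. It equals $1/r$ times their sum, so it is not in the monoid they generate. Hence these three vectors are the irreducible elements.
\end{itemize}
So $W$ has $r+4$ elements, and Lemma~\ref{polygon} applies.
\end{proof}

\end{document}
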